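\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{An elementary proof of Combot's integrability conditions\\ for trigonometric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combot showed that if a trigonometric polynomial potential on a flat torus is integrable with rational first integrals, then its frequencies lie on rays with prescribed angles, in prescribed length ratios. We give a short, self-contained algebraic proof. One computation in one degree of freedom yields all the conditions, including the one for the angle $5\pi/6$. No equation of motion is solved, and the first integrals need not commute. We also show that the last condition of the theorem, as originally worded, has exactly one exceptional configuration.
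\end{abstract}

\section{Rational first integrals on a flat torus}

Let $\cL\subset\R^n$ be a lattice, and write $z^k=e^{ik\cdot q}$ for $k\in\cL$. We study the Hamiltonians
$$H=\frac12\sum_{j=1}^n p_j^2+V(q),\qquad V=\sum_{k\in\cS}a_kz^k,\qquad a_k\in\C^*,$$
where $\cS$, the support of the Fourier transform $\hat V$, is a finite subset of $\cL\setminus\{0\}$. They include real trigonometric potentials and, after multiplication of the coordinates by $i$, generalized Toda lattices. Put
$$\cA=\C[p_1,\dots,p_n][z^k:k\in\cL],$$
and let $K$ be the fraction field of $\cA$.

\begin{defi}
The potential $V$ is \emph{rationally integrable} if $H$ has $n$ functionally independent first integrals in $K$.
\end{defi}

Liouville integrability in the sense of \cite{C} also requires these integrals to commute, so our hypothesis is weaker. Throughout, $\N=\{0,1,2,\dots\}$ and $\R_+=(0,\infty)$. The \emph{ray} of a vector $k$ is $\R_+k$. The following is the main theorem of Combot \cite[Theorem 1]{C}.

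\begin{thm}\label{main}
Let $V$ be rationally integrable, let $\cC$ be the convex hull of $\cS$, and let $v_i,v_j$ be any two vertices of $\cC$.
\begin{enumerate}
\item Every element of $\cS$ lies on the ray of a vertex of $\cC$.
\item The angle between $v_i$ and $v_j$ is $0$, $\pi/2$, $2\pi/3$, $3\pi/4$, $5\pi/6$ or $\pi$.
\item For the angles $2\pi/3$, $3\pi/4$, $5\pi/6$, the ratio $\|v_i\|/\|v_j\|$ is respectively $1$, $2^{\pm1/2}$, $3^{\pm1/2}$.
\item For the angles $2\pi/3$ and $5\pi/6$, we have $\cS\cap\R_+v_i=\{v_i\}$ and $\cS\cap\R_+v_j=\{v_j\}$.
\item For the angle $3\pi/4$, with $\|v_i\|=\sqrt2\,\|v_j\|$, we have
$$\cS\cap\R_+v_i\subset\{v_i,v_i/2\},\qquad \cS\cap\R_+v_j=\{v_j\},$$
except in the following configuration:
\begin{equation}\label{exc}
0\notin\cC,\qquad \cS\cap\R_+v_i=\{v_i\},\qquad \cS\cap\R_+v_j=\{v_j,2v_j\}.
\end{equation}
\end{enumerate}
\end{thm}

The statement in \cite{C}, for which we follow the arXiv version, concerns only vertices on a common edge, and it omits the exception \eqref{exc}. The exception cannot be removed: Section~\ref{sec:example} realizes it with an integrable potential. It is harmless, because in that configuration the pair $(2v_j,v_i)$ satisfies item 5 as originally worded. It disappears if one uses the non-zero vertices of the convex hull of $\cS\cup\{0\}$.

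The closest earlier result is due to Kozlov and Treshchev \cite{KT2}; see also \cite{Z2} and the account in \cite{DP}. Call $\beta\in\cS$ \emph{maximal} if it is the longest element of $\cS$ on its ray. Assuming $n$ polynomial integrals with independent leading forms, they proved that
\begin{equation}\label{cartan}
\frac{2\,\alpha\cdot\beta}{\beta\cdot\beta}\in-\N\qquad\text{for all maximal $\beta$ and all }\alpha\in\cS\setminus\R\beta .
\end{equation}
Adler and van Moerbeke \cite{AvM} had found this condition for algebraically integrable systems with $n+1$ frequencies. Condition \eqref{cartan} does not imply item 4. At the angle $5\pi/6$ it allows the longer vector $\beta$ to be accompanied by $\beta/3$ and $2\beta/3$, as in diagram (k) of the list reproduced in \cite{DP}. Combot's proof covers rational integrals and excludes these vectors. It uses Ziglin's lemma \cite{Z1}, explicit parametrizations of the invariant surfaces of the $A_2$, $B_2$ and $G_2$ Toda systems, and a separate integration problem on each of them.

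Our proof needs none of these tools, and it does not assume \eqref{cartan}. We show that the iterates of an explicit second order operator in one variable must annihilate a certain monomial. This gives \eqref{cartan} and the exclusion of $\beta/3$ and $2\beta/3$ at the same time. It also recovers the real case \cite[Corollary 1]{C}.

\begin{cor}\label{real}
A real valued $V$ is rationally integrable if and only if $V=\sum_jV_j(q_j)$ in suitable orthonormal coordinates.
\end{cor}

Two ideas are borrowed. The use of time reversal in Lemma~\ref{poly} is adapted from the work of Maciejewski and Przybylska on polynomial potentials \cite{MP}. The idea of following the frequencies $m\beta+\alpha$, which can arise in only one way, comes from the perturbation theory of Kozlov and Treshchev \cite{KT1,KT2}. In place of Ziglin's lemma we use a standard dimension count.

Theorem~\ref{main} is proved in Section~\ref{sec:conditions} and Corollary~\ref{real} in Section~\ref{sec:real}.

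\section{Conditions on the frequencies}\label{sec:conditions}

Throughout this section $V$ is rationally integrable. We assume $n\ge2$, since the theorem is trivial for $n=1$. Write $\partial_j=\partial/\partial p_j$ and $\nabla_l=\sum_jl_j\partial_j$. By Hamilton's equations, $d/dt=iX$, where $X$ is the derivation given by
\begin{equation}\label{X}
X(gz^k)=(k\cdot p)\,gz^k-\sum_{l\in\cS}a_l\,(\nabla_lg)\,z^{k+l},\qquad g\in\C[p].
\end{equation}
Degrees always refer to $p$. The first term of \eqref{X} raises the degree by one, and the second lowers it by one.

\subsection{Polynomial integrals}

Let $\cI=\{F\in\cA:XF=0\}$ be the algebra of polynomial first integrals.

\begin{lem}\label{poly}
Every first integral in $K$ is a quotient of two elements of $\cI$.
\end{lem}

\begin{proof}
Write the integral as $P/Q$, with $P,Q$ coprime in the unique factorization domain $\cA$. From $Q\,XP=P\,XQ$ we get $XP=\Lambda P$ and $XQ=\Lambda Q$ for some $\Lambda\in\cA$ of degree at most one. Let $\Lambda_1$ be the part of degree one of $\Lambda$, and let $\sum_kQ_kz^k$ be the part of top degree of $Q$. Then
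$$\sum_k(k\cdot p)\,Q_kz^k=\Lambda_1\sum_kQ_kz^k .$$
Order $\cL$ lexicographically. Largest frequencies add under multiplication, and so do smallest ones. As the left side has no new frequency, $\Lambda_1$ has no positive or negative frequency. Thus $\Lambda_1\in\C[p]$, and $\Lambda_1=k\cdot p$ for any $k$ with $Q_k\ne0$.

After dividing $P$ and $Q$ by $z^k$, we may therefore assume that $\Lambda$ does not depend on $p$. The substitution $p\mapsto-p$ changes the sign of $X$, so $\tilde Q(p,q)=Q(-p,q)$ satisfies $X\tilde Q=-\Lambda\tilde Q$. Hence $P\tilde Q$ and $Q\tilde Q$ belong to $\cI$.
\end{proof}

By \eqref{X}, the part of top degree of a non-zero $F\in\cI$ does not depend on $q$. We call it the \emph{leading form} of $F$.

\begin{lem}\label{lead}
In any orthonormal coordinates, some $F\in\cI$ has a leading form $f$ with $p_1\partial_2f-p_2\partial_1f\neq0$.
\end{lem}

\begin{proof}
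Otherwise every leading form is a polynomial in the $n-1$ quantities $p_1^2+p_2^2,p_3,\dots,p_n$. Let $\cI_d$ be the space of elements of $\cI$ of degree at most $d$. An element of $\cI_j$ is determined modulo $\cI_{j-1}$ by its part of degree $j$. Summing over $j\le d$ gives $\dim\cI_d\le(d+1)^{n-1}$.

On the other hand, functional independence implies algebraic independence. By Lemma~\ref{poly}, some $\cI_e$ thus contains $n$ algebraically independent elements. Their monomials with all exponents at most $r$ give $\dim\cI_{ner}\ge(r+1)^n$. This is a contradiction for large $r$.
\end{proof}

\subsection{Rigid families of frequencies}

Let $F\in\cI$ have degree $d$ and leading form $f$. For $j\in\N$, let $F_{j,k}\in\C[p]$ be the homogeneous part of degree $d-2j$ of the coefficient of $z^k$ in $F$, and put $F_{-1,k}=0$. Only finitely many $F_{j,k}$ are non-zero, and $F_{0,0}=f$. The equation $XF=0$ gives
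\begin{equation}\label{rec}
(k\cdot p)\,F_{j,k}=\sum_{l\in\cS}a_l\nabla_lF_{j-1,k-l}.
\end{equation}

Put $\cS_0=\cS\cup\{0\}$. A \emph{family} is a finite unordered list of elements of $\cS$, with repetitions allowed. We write $\beta^{(m)}$ for $m$ copies of $\beta$. For a family $w$ with $j$ terms and sum $k$, put $F[w]=F_{j,k}$.

\begin{defi}
A family with $j$ terms is \emph{rigid} if it is the only way, up to order, of writing its sum as a sum of $j$ elements of $\cS_0$.
\end{defi}

A subfamily of a rigid family is rigid. The next lemma says that the coefficient attached to a rigid family involves no other term of the potential.

\begin{lem}\label{rigid}
If $w$ is rigid with sum $k$, then
\begin{equation}\label{recw}
(k\cdot p)\,F[w]=\sum_l a_l\nabla_lF[w\setminus l],
\end{equation}
where $l$ runs over the distinct terms of $w$, and $w\setminus l$ is $w$ with one copy of $l$ removed.
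\end{lem}

\begin{proof}
By \eqref{rec} and induction on $j$, the coefficient $F_{j,k}$ vanishes unless $k$ is a sum of $j$ elements of $\cS_0$. (The vector $k=0$ is always such a sum.) So if $l$ contributes to the right side of \eqref{rec}, then $k$ is the sum of $l$ and $j-1$ elements of $\cS_0$. By rigidity, $l$ is a term of $w$.
\end{proof}

\subsection{A computation in one degree of freedom}

\begin{prop}\label{key}
Let $\alpha,\beta\in\cS$ be non-collinear, and put $s=(\alpha\cdot\beta)/(\beta\cdot\beta)$.
\begin{enumerate}
\item[(a)] If $(\beta^{(m)},\alpha)$ is rigid for all $m\in\N$, then $2s\in-\N$.
\item[(b)] Suppose that $s=-1/2$ and that $\gamma\beta\in\cS$ with $0<\gamma<1$. If $(\beta^{(m)},\gamma\beta,\alpha)$ is rigid for all $m\in\N$, then $\gamma=1/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Dividing all frequencies by $\|\beta\|$ only divides $X$ by a constant. After a rotation we may thus assume that
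$$\beta=(1,0,\dots,0),\qquad \alpha=(s,\sigma,0,\dots,0),\qquad\sigma\ne0 .$$
Take $F$ and $f$ as in Lemma~\ref{lead}.

We prove both parts together, using a symbol $\eta$ to mark the terms that involve $\gamma\beta$. In case (b), let $R=\C[\eta]/(\eta^2)$. In case (a), let $R=\C$ and omit all terms containing $\eta$. Let $\cB$ be the ring of finite sums $\sum_{r\in\R}g_ru^r$ with $g_r\in R[p]$, where $u$ plays the role of $z^\beta$. Put $a=a_\beta$, $b=a_{\gamma\beta}$, and
$$U=au+\eta bu^\gamma,\qquad h=\tfrac12p_1^2+U,\qquad \theta=u\frac{\partial}{\partial u},\qquad D=p_1\theta-(\theta U)\,\partial_1 .$$
The derivation $D$ is the vector field of the one-dimensional Hamiltonian $h$. It annihilates $h,p_2,\dots,p_n$.

\medskip\noindent\emph{Step 1: two equations.} Define the finite sums
\begin{align*}
G&=\sum_{m\ge0}\Bigl(F[\beta^{(m)}]+\eta\,F[\beta^{(m)},\gamma\beta]\,u^{\gamma}\Bigr)u^m,\\
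\Psi&=\sum_{m\ge0}\Bigl(F[\beta^{(m)},\alpha]+\eta\,F[\beta^{(m)},\gamma\beta,\alpha]\,u^{\gamma}\Bigr)u^{m+s}.
\end{align*}
All the families appearing here are rigid, and
\begin{equation}\label{two}
DG=0,\qquad (D+\sigma p_2)\Psi=a_\alpha u^s\,(s\partial_1+\sigma\partial_2)G .
\end{equation}
Indeed, the coefficients of $u^m$ and $\eta u^{m+\gamma}$ in the first equation give \eqref{recw} for $(\beta^{(m)})$ and $(\beta^{(m)},\gamma\beta)$. The coefficients of $u^{m+s}$ and $\eta u^{m+\gamma+s}$ in the second give \eqref{recw} for the same families with $\alpha$ added.

\medskip\noindent\emph{Step 2: solving for $G$.} For $m\geq1$ we have $mp_1F[\beta^{(m)}]=a\,\partial_1F[\beta^{(m-1)}]$. Hence $(p_1^{-1}\partial_1)^mf$ is a polynomial for every $m$. An odd power of $p_1$ in $f$ would eventually produce a negative power, so $f=\Phi(\frac12p_1^2,p_2,\dots,p_n)$ for a complex polynomial $\Phi$.

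The difference $G-\Phi(h,p_2,\dots,p_n)$ is annihilated by $D$ and contains only positive powers of $u$. If it were non-zero, with lowest term $gu^r$, its image under $D$ would have the non-zero lowest term $rp_1gu^r$. Therefore $G=\Phi(h,p_2,\dots,p_n)$.

\medskip\noindent\emph{Step 3: eliminating $\Psi$.} Let $\Phi_1,\Phi_2$ be the derivatives of $\Phi$ in its first two arguments, evaluated at $(h,p_2,\dots,p_n)$. Then
$$(s\partial_1+\sigma\partial_2)G=sp_1\Phi_1+\sigma\Phi_2,\qquad (D+\sigma p_2)(\Phi_1u^s)=(sp_1+\sigma p_2)\Phi_1u^s .$$
With $\Psi'=(\Psi/a_\alpha-\Phi_1u^s)/\sigma$, the second equation of \eqref{two} becomes
\begin{equation}\label{Beq}
(D+\sigma p_2)\Psi'=B(h,p_2,\dots,p_n)\,u^s,\qquad B=\Phi_2-p_2\Phi_1 .
\end{equation}
Since $p_1B(\frac12p_1^2,p_2,\dots,p_n)=p_1\partial_2f-p_2\partial_1f$, the complex polynomial $B$ is non-zero, and it is homogeneous when $h$ has weight $2$. By taking the coefficient of a suitable monomial in $p_3,\dots,p_n$, we may assume that these variables do not occur in \eqref{Beq}. Homogeneity then gives
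$$B=h^e\bigl(c\,p_2^N+h\,B'(h,p_2)\bigr)$$
with $c\in\C^*$, $e,N\in\N$ and $B'$ a polynomial.

Let $\cB_1$ be the subring of $\cB$ of elements free of $p_2,\dots,p_n$. We substitute the operator $-D/\sigma$ for $p_2$, that is, we apply the linear map
$$T:\cB_1[p_2]\to\cB_1,\qquad T\Bigl(\sum_jp_2^j\psi_j\Bigr)=\sum_j(-D/\sigma)^j\psi_j .$$
This map commutes with multiplication by $h$. It annihilates the left side of \eqref{Beq}, because
$$T\bigl((D+\sigma p_2)\,p_2^j\psi\bigr)=(-D/\sigma)^jD\psi+\sigma(-D/\sigma)^{j+1}\psi=0\qquad(\psi\in\cB_1).$$
Hence $h^e\bigl(c\,(-D/\sigma)^Nu^s+h\,T(B'u^s)\bigr)=0$. As a polynomial in $p_1$, the element $h$ has an invertible leading coefficient, so it is not a zero divisor. We conclude that
\begin{equation}\label{nil}
D^Nu^s\in h\cB_1 .
\end{equation}

\medskip\noindent\emph{Step 4: reduction modulo $h$.} If $g\in\cB_1$ is free of $p_1$, then
$$D^2g=p_1^2\theta^2g-(\theta U)\theta g\equiv Lg \pmod h,\qquad\text{where }L=-2U\theta^2-(\theta U)\theta .$$
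Since $D$ preserves $h\cB_1$, relation \eqref{nil} gives $L^Nu^s\equiv D^{2N}u^s\equiv0\pmod h$. But $L^Nu^s$ is free of $p_1$, while a non-zero multiple of $h$ is not. Thus $L^Nu^s=0$.

The action of $L$ on monomials is
$$Lu^r=-a\,r(2r+1)\,u^{r+1}-\eta b\,r(2r+\gamma)\,u^{r+\gamma}.$$
Modulo $\eta$ we therefore have $L^Nu^r=c_N(r)\,u^{r+N}$, where
$$c_N(r)=(-a)^N\prod_{j=0}^{N-1}(r+j)(2r+2j+1)$$
vanishes only if $2r\in-\N$. Taking $r=s$ proves (a). In case (b) we have $Lu^{-1/2}=\frac12\eta b(\gamma-1)u^{\gamma-1/2}$, so
$$0=L^{N+1}u^{-1/2}=\tfrac12\,\eta b\,(\gamma-1)\,c_N(\gamma-\tfrac12)\,u^{\gamma-1/2+N}.$$
Hence $2\gamma-1\in-\N$. Since $\gamma>0$, this means $\gamma=1/2$.
\end{proof}

\subsection{Rays of the support}

It remains to find rigid families.

\begin{lem}\label{obtuse}
If $\alpha,\beta\in\cS$ are not collinear, then $\alpha\cdot\beta\le0$.
\end{lem}

\begin{proof}
Call two non-collinear elements of $\cS$ with positive scalar product an \emph{acute pair}. Suppose that acute pairs exist, and let $\beta$ be a longest vector occurring in one. Then
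$$k\cdot\beta<\beta\cdot\beta\qquad\text{for all }k\in\cS_0\setminus\{\beta\}.$$
Indeed, a vector $k$ violating this would be longer than $\beta$. It would also form an acute pair, either with $\beta$ or, if $k\in\R_+\beta$, with the partner of $\beta$.

Choose $\alpha\in\cS\setminus\R\beta$ with $\alpha\cdot\beta$ as large as possible, so that $\alpha\cdot\beta>0$. Suppose that $k_0+\dots+k_m=m\beta+\alpha$ with all $k_i\in\cS_0$. Some term, say $k_0$, is not in $\R\beta$, and so $k_0\cdot\beta\le\alpha\cdot\beta$. Taking the scalar product with $\beta$ now forces $k_1=\dots=k_m=\beta$, and then $k_0=\alpha$. Thus $(\beta^{(m)},\alpha)$ is rigid for every $m$. Proposition~\ref{key}(a) gives $\alpha\cdot\beta\le0$, a contradiction.
\end{proof}

\begin{lem}\label{int}
Let $\beta\in\cS$ be maximal and let $\alpha\in\cS\setminus\R\beta$.
\begin{enumerate}
\item[(a)] We have $2(\alpha\cdot\beta)/(\beta\cdot\beta)\in-\N$.
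\item[(b)] Suppose that this number is $-1$ and that $\alpha$ is also maximal. If $\cS\cap\R_+\beta$ has a second longest element, then that element is $\beta/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar\alpha$ be the maximal vector on the ray of $\alpha$, and let $v=x\bar\alpha+y\beta$ be defined by $v\cdot\bar\alpha=v\cdot\beta=1$. Since $\bar\alpha\cdot\beta\le0$, Cramer's rule gives $x,y>0$. For $k\in\cS_0$ on the ray of $\alpha$ or of $\beta$ we have $0<v\cdot k\le1$. For every other $k\in\cS_0$, Lemma~\ref{obtuse} gives $v\cdot k\le0$. Consequently:
\begin{center}
if $k_1,\dots,k_j\in\cS_0$ and $v\cdot(k_1+\dots+k_j)>j-1$, then every $k_i$ lies on one of the two rays.
\end{center}

(a) Suppose that $m+1$ elements of $\cS_0$ have sum $m\beta+\alpha$. As $v\cdot(m\beta+\alpha)>m$, they lie on the two rays. Those on the ray of $\alpha$ add up to $\alpha$, so there is at least one. Those on the ray of $\beta$ add up to $m\beta$, so there are at least $m$, with equality only if all of them equal $\beta$. Hence $(\beta^{(m)},\alpha)$ is rigid, and Proposition~\ref{key}(a) applies.

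(b) Let $\gamma\beta$ be the second longest element, and suppose that $m+2$ elements of $\cS_0$ have sum $(m+\gamma)\beta+\alpha$. Here $\alpha=\bar\alpha$, so the scalar product of this sum with $v$ is $m+1+\gamma>m+1$. Again all terms lie on the two rays. At least one is on the ray of $\alpha$, and at least $m+1$ are on the ray of $\beta$. So one term is $\alpha$, and the other $m+1$ add up to $(m+\gamma)\beta$. These are not all equal to $\beta$, so one of them is no longer than $\gamma\beta$. It must then be $\gamma\beta$, and the rest must be $\beta$. Hence $(\beta^{(m)},\gamma\beta,\alpha)$ is rigid, and Proposition~\ref{key}(b) applies.
\end{proof}

\subsection{The three obtuse angles}

\begin{lem}\label{pairs}
Let $\alpha,\beta\in\cS$ be maximal, neither collinear nor orthogonal, with $\|\alpha\|\le\|\beta\|$. Then $\rho=\|\beta\|^2/\|\alpha\|^2$ is $1$, $2$ or $3$, and the angle between them is respectively $2\pi/3$, $3\pi/4$ or $5\pi/6$. The set $\cS$ has no other element on their rays, except possibly $\beta/2$ when $\rho=2$.
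\end{lem}

\begin{proof}
Let $\varphi$ be the angle. By Lemma~\ref{int}(a), the numbers
$$A=-\frac{2\,\alpha\cdot\beta}{\beta\cdot\beta},\qquad \rho A=-\frac{2\,\alpha\cdot\beta}{\alpha\cdot\alpha}$$
are positive integers. Their product is $4\cos^2\varphi<4$, and $\rho\ge1$. Hence $A=1$, $\rho\in\{1,2,3\}$ and $\cos\varphi=-\sqrt\rho/2$.

Let $0<t<1$. If $t\alpha\in\cS$, then Lemma~\ref{int}(a), applied to $\beta$ and $t\alpha$, makes $t$ an integer, which is impossible. If $t\beta\in\cS$, the same lemma, applied to the maximal vector $\alpha$ and to $t\beta$, makes $t\rho$ an integer. This leaves $t=1/2$ when $\rho=2$, and $t\in\{1/3,2/3\}$ when $\rho=3$. The last case contradicts Lemma~\ref{int}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
By Lemma~\ref{obtuse}, a maximal vector $\beta$ is the only point of $\cS$ at which $k\mapsto k\cdot\beta$ attains its maximum. It is therefore a vertex of $\cC$, which proves item 1.

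Now suppose that the angle between $v_i$ and $v_j$ is not $0$, $\pi/2$ or $\pi$. Let $\alpha,\beta$ be the maximal vectors on their rays, with $\|\alpha\|\le\|\beta\|$. Lemma~\ref{pairs} gives item 2. It also shows that $\{v_i,v_j\}=\{\alpha,\beta\}$, or else $\rho=2$ and $\{v_i,v_j\}=\{\alpha,\beta/2\}$. Items 3 and 4 follow.

Under the hypotheses of item 5, the pair $(v_i,v_j)$ is $(\beta,\alpha)$ or $(\alpha,\beta/2)$. In the first case Lemma~\ref{pairs} gives the stated conclusion. In the second it gives the two equalities of \eqref{exc}. Moreover $0\notin\cC$ in that case, since the vertex $v_j$ is the midpoint of $0$ and $\beta$.
\end{proof}

\section{Real potentials}\label{sec:real}

\begin{proof}[Proof of Corollary~\ref{real}]
If $V$ is real then $\cS=-\cS$. If it is also rationally integrable, Lemma~\ref{obtuse}, applied to $\pm\alpha$ and $\beta$, shows that non-collinear elements $\alpha,\beta$ of $\cS$ are orthogonal. So $\cS$ lies on the axes of an orthonormal frame, and $V$ separates. Conversely, if $V=\sum_jV_j(q_j)$, the functions $\frac12p_j^2+V_j(q_j)$ are $n$ independent commuting first integrals in $\cA$.
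\end{proof}

\section{The exceptional configuration}\label{sec:example}

Take $n=2$, $x=e^{iq_1}$, $y=e^{i(q_2-q_1)}$ and
$$V=x^2+x+y,\qquad I=(p_1p_2-y)^2+2p_2^2(x^2+x)+2xy .$$
Up to a reflection, this potential belongs to one of the integrable families of \cite[Corollary 2]{C}. To check this directly, note that \eqref{X} gives
$$Xx=p_1x,\qquad Xy=(p_2-p_1)y,\qquad Xp_1=y-2x^2-x,\qquad Xp_2=-y .$$
Hence $X(p_1p_2-y)=-(2x^2+x)p_2$, and
$$XI=p_2y\,\bigl(2(2x^2+x)-4(x^2+x)+2x\bigr)=0 .$$
The leading forms of $H$ and $I$ are independent, so $V$ is Liouville integrable.

Here $\cC$ is the triangle with vertices $(2,0)$, $(1,0)$ and $(-1,1)$. The vertices $v_i=(-1,1)$ and $v_j=(1,0)$ lie on a common edge, form the angle $3\pi/4$, and satisfy $\|v_i\|=\sqrt2\,\|v_j\|$. Yet $2v_j\in\cS$. Item 5 of Theorem~\ref{main} would thus be false without \eqref{exc}.

\section{Conclusion}

The conditions of Theorem~\ref{main} all come from the identity $L^Nu^s=0$. The operator $L$ is, up to sign, the second time derivative on the level $h=0$, so the identity says that $u^s$ is a polynomial in time on that level. When $U=au$, the function $u$ is a multiple of $(t-t_0)^{-2}$ there, and we get $2s\in-\N$. This is the Kovalevskaya-type condition of \cite{AvM}, obtained here from the first integrals alone. A second frequency $\gamma\beta$ adds a correction of relative order $(t-t_0)^{2-2\gamma}$, which explains why $\gamma=1/2$ survives and $\gamma=1/3,2/3$ do not.

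\end{document}
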